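\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{pt}[subsection]
\newcommand{\point}[1]{\par\medskip\noindent\stepcounter{pt}{\bf\arabic{pt} - #1.} }
\newcommand{\kk}{\mathbf k}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}

\title{\bf The ground state of bilayer graphene beyond small hopping,\\ and Dirac cones created by the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

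\begin{abstract}
We study half-filled bilayer graphene with hoppings $\gamma_0=1$, $\gamma_1$, $\gamma_3$ and a weak short-range interaction of strength $U$. Giuliani and Jauslin constructed its ground state for small $\gamma_1$ and a fixed ratio $\gamma_3/\gamma_1$. We remove both restrictions. In the whole range $-1<\gamma_1\gamma_3<3$, the ground state is a semimetal with eight conical Fermi points, provided $\gamma_3$ is not within $e^{-c/(\gamma_1|U|)}$ of a critical value $\gamma_3^*(U,\gamma_1)$. By computing the leading order of $\gamma_3^*$ we also reach $\gamma_3=0$, where the free bands touch quadratically. There, every sufficiently weak interaction splits each touching point into four Dirac cones, as predicted by Pujari, Lang, Murthy and Kaul. We prove this for every $\gamma_1$ for a class of inter-layer interactions, and for the Hubbard interaction for all $\gamma_1$ outside a discrete set that contains no small values. In these cases the ground state energy has a logarithmic singularity at $U=0$, which we compute.
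\end{abstract}

\tableofcontents

\section{Introduction}

Two sheets of graphene in Bernal stacking behave, at low energy, quite differently from one sheet. Suppose that electrons hop only between nearest neighbors within a layer, with amplitude $\gamma_0$, and between vertically aligned atoms, with amplitude $\gamma_1$. At half-filling, two bands then touch {\it quadratically} at two Fermi points. A second inter-layer hopping $\gamma_3$ splits each of these points into four {\it conical} ones, an effect known as {\it trigonal warping} \cite{MF06}. The difference matters once the electrons interact. In Renormalization Group (RG) language, a short-range interaction is irrelevant at a conical point and marginal at a quadratic one. In the second case the one-loop flow generically runs to strong coupling \cite{VY10,Va10}.

For a single layer, the weakly interacting ground state was constructed by Giuliani and Mastropietro \cite{GM10}. Giuliani and Jauslin \cite{GJ16} treated the bilayer with $\gamma_0=1$, $\gamma_1=\epsilon$ and $\gamma_3=0.33\,\epsilon$, for $\epsilon$ and the interaction strength $U$ sufficiently small. They found eight conical Fermi points, six of which are displaced by $O(|U|\epsilon^2)$. Their hypotheses keep the regime of quadratic dispersion short, and the coupling in it weak. In particular they exclude $\gamma_3=0$, for which that regime extends down to zero energy.

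The model with $\gamma_3=0$ was at first expected to order at arbitrarily weak coupling. Pujari, Lang, Murthy and Kaul \cite{PLMK16} argued for the opposite conclusion, and supported it with Monte Carlo simulations of the Hubbard model. No symmetry forbids trigonal warping, so the interaction should generate it at order $U^2$, and this should stop the marginal flow long before it grows. The generated term was evaluated numerically by Honerkamp \cite{Ho17}, and at two loops in a continuum model by Ray, Vojta and Janssen \cite{RVJ18}. We know of no proof of this prediction, nor of any extension of the range of hoppings in \cite{GJ16}.

In this paper we construct the ground state without assuming that $\gamma_1$ is small or that $\gamma_3$ is comparable to it. We only exclude an exponentially thin window of values of $\gamma_3$, in which the {\it renormalized} warping almost vanishes. We then show that the interaction moves this window away from $\gamma_3=0$. This proves the prediction of \cite{PLMK16} at weak coupling, except possibly for a discrete set of values of $\gamma_1$.

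\subsection{Definition of the model}

Let $\delta_1=(1,0)$ and $\delta_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$, and let $\Lambda$ be the lattice generated by the $\delta_i-\delta_j$. The lower layer has atoms of types $a$ and $b$, at the horizontal positions $\Lambda$ and $\delta_1+\Lambda$. The upper layer has atoms of types $\tilde b$ and $\tilde a$, at $\Lambda$ and $-\delta_1+\Lambda$. We work modulo $L\Lambda$. The fermions have $n_s\in\{1,2\}$ spin states, and the Hamiltonian is
\begin{equation}
\mathcal H=\sum_{x,y,s}H_0(x,y)c^\dagger_{x,s}c_{y,s}+U\sum_{(x,s)\neq(y,s')}v(x,y)\big(n_{x,s}-\tfrac12\big)\big(n_{y,s'}-\tfrac12\big).
\end{equation}
The hopping $H_0(x,y)$ equals $-1$ for nearest neighbors in a layer, $-\gamma_1$ for nearest $a$-$\tilde b$ pairs, $-\gamma_3$ for nearest $\tilde a$-$b$ pairs, and $0$ otherwise. The potential $v$ is real, symmetric and exponentially decaying, and is periodized in finite volume. It is invariant under lattice translations, the rotation by $2\pi/3$ about the origin, and the reflection $x_2\mapsto-x_2$. The model of the Main Theorem of \cite{GJ16} has $n_s=1$. The {\it Hubbard interaction} is $n_s=2$, $v(x,y)=\frac12\delta_{x,y}$.

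A translation invariant kernel $F$ is a $4\times4$ matrix indexed by the atom types. It depends on $\xx=(x_0,x)$, the difference of the imaginary times and horizontal positions of its two arguments. Its Fourier transform is $F(\kk)=\int dx_0\sum_xe^{-i\kk\cdot\xx}F(\xx)$, with $\kk=(k_0,k)$. We write $d\kk$ for $dk_0/2\pi$ times the normalized measure on the Brillouin zone, whose area is $8\pi^2/(3\sqrt3)$.

We study the specific ground state energy
$$e_0=-\lim_{\beta\to\infty}\lim_{L\to\infty}\frac1{\beta L^2}\log\mathrm{Tr}\,e^{-\beta\mathcal H}$$
and the two-point Schwinger function $s_2(\kk)$. The latter is the Fourier transform of the time-ordered Gibbs average $\langle\mathbf T\,c_{x,s}(x_0)c^\dagger_{y,s}(y_0)\rangle$ in the same limit, taken along allowed momenta that tend to $\kk$.

\subsection{Non-interacting system}

Let $f(k)=\sum_je^{ik\cdot\delta_j}$. In the basis $(a,\tilde a,\tilde b,b)$, the Schwinger function at $U=0$ is the inverse of
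\begin{equation}
A(\kk)=\begin{pmatrix}ik_0&B(k)\\B(-k)^T&ik_0\end{pmatrix},\qquad
B(k)=-\begin{pmatrix}\gamma_1&f(k)\\f(k)&\gamma_3\bar f(k)\end{pmatrix}.
\end{equation}
We take $\gamma_1>0$ and often use $G:=\gamma_1\gamma_3$ in place of $\gamma_3$. For real $t$, let $A^t$ and $B^t$ be these matrices at $G=t$. Then $-\det B^t=f^2-t\bar f$, and
\begin{equation}\label{detA}
\det A^t(\kk)=k_0^4+k_0^2\Big(\gamma_1^2+\big(2+t^2\gamma_1^{-2}\big)|f|^2\Big)+|f^2-t\bar f|^2.
\end{equation}
For $-1<t<3$ put
$$p(t):=\Big(0,\frac2{\sqrt3}\arccos\frac{t-1}2\Big),\qquad K:=p(0),$$
so that $f(p(t))=t$. Let $\mathcal G$ be the group generated by the rotation by $2\pi/3$, the reflection $k_2\mapsto-k_2$ and the translations of the dual lattice. The zeros of \eqref{detA} are the points $\pp=(0,p)$ with $p$ in the set of {\it Fermi points}
$$\cF_t:=\mathcal G\{K,p(t)\}.$$
A Brillouin zone contains eight of them if $t\neq0$, and they are conical. At $t=0$ they coalesce into the two quadratic points $\pm K$. At $t=-1$ and $t=3$ the six secondary points collide with one another, and beyond these values they disappear.

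\subsection{Main Theorem}

Let $t\in(-1,3)\setminus\{0\}$. We say that the ground state is a {\it Dirac semimetal with Fermi points $\cF_t$} if the following three properties hold.
\begin{itemize}
\item The limit $e_0$ exists, and the limit $s_2(\kk)$ exists for all $\kk\notin\{0\}\times\cF_t$.
\item For all such $\kk$,
\begin{equation}\label{dets}
\tfrac12\le|\det s_2(\kk)\,\det A^t(\kk)|\le2 .
\end{equation}
\item For each $p\in\cF_t$ there are a $4\times2$ matrix $u$ with orthonormal columns, numbers $z_1,z_2>0$ and an $\mathbb R$-linear bijection $\xi:\mathbb R^2\to\mathbb C$ such that, as $\qq\to0$,
\begin{equation}\label{cone}
s_2(\pp+\qq)=u\begin{pmatrix}iz_1q_0&\xi(q)\\\overline{\xi(q)}&iz_2q_0\end{pmatrix}^{-1}u^\dagger+O\big(\log|\qq|^{-1}\big).
\end{equation}
\end{itemize}
Throughout the paper we fix an arbitrarily large $R\ge2$, assume that $0<\gamma_1\le R$, and put
$$J_R:=\{t\in\mathbb R:\ |t|\le R\gamma_1^2,\ -1+R^{-1}\le t\le3-R^{-1}\}.$$
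Unless stated otherwise, the positive constants $C,c,U_0$ depend only on $R$ and $v$.

\begin{main}
There exist $U_0,c,C$ and a real function $\gamma_3^*(U,\gamma_1)$, with $|\gamma_3^*|\le C|U|\gamma_1$, such that the following holds. Let $U$ be real with $0<|U|\le U_0$, let $\gamma_1\gamma_3\in J_R$, and assume that
\begin{equation}\label{window}
|\gamma_3-\gamma_3^*(U,\gamma_1)|\ge e^{-c/(\gamma_1|U|)}.
\end{equation}
Then the ground state is a Dirac semimetal with Fermi points $\cF_t$, where $|t-\gamma_1\gamma_3|\le C|U|\gamma_1^2$ and
\begin{equation}\label{tformula}
\Big|\frac t{\gamma_1(\gamma_3-\gamma_3^*)}-1\Big|\le\min\Big\{\frac12,\ C|U|\big(1+\gamma_1\big|\log|\gamma_3-\gamma_3^*|\big|\big)\Big\}.
\end{equation}
\end{main}

\noindent{\bf Remarks}:
\begin{itemize}
\item If $\gamma_3/\gamma_1$ is fixed and non-zero, then \eqref{window} holds for all small $U$, uniformly in $\gamma_1$. For the ratio $0.33$ of \cite{GJ16}, the theorem covers all $0<\gamma_1\le3$, including the measured value $\gamma_1\approx0.1$. The bound on the displacement of the Fermi points is the same as in \cite{GJ16}.
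\item The estimate \eqref{dets} is uniform over the three energy regimes of \cite{GJ16} and the crossovers between them.
\end{itemize}

\point{Analyticity} The next theorem gives analyticity in $U$ at fixed Fermi points. This is the form used for Weyl semimetals in \cite{Ma14,GMP21}.

\begin{theorem}\label{thm:an}
Let $t\in J_R\setminus\{0\}$. On the complex disc $|U|(1+\gamma_1\log(4/|t|))<c$ there is an analytic function $\gamma_3(U)=t/\gamma_1+O(|U|\gamma_1)$, real for real $U$, with the following property. For real $U$, the ground state with hopping $\gamma_3(U)$ is a Dirac semimetal with Fermi points $\cF_t$. Its energy $e_0$, and $s_2(\kk)$ for each $\kk\notin\{0\}\times\cF_t$, extend analytically to the disc.
\end{theorem}

\noindent{\bf Remark}: If $|t|$ is comparable to $\gamma_1^2$, the radius is uniform in $\gamma_1$. In \cite{GJ16} analyticity is stated at fixed $\gamma_3$. We neither use nor extend that form of the statement. Theorem~\ref{thm:zero} shows that it fails at $\gamma_3=0$.

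\point{The critical hopping} To use \eqref{window} near $\gamma_3=0$, one must locate $\gamma_3^*$.

\begin{theorem}\label{thm:crit}
There are real numbers $a_j(\gamma_1)$, $j\ge1$, such that for every $J\ge1$
\begin{equation}\label{asym}
\Big|\gamma_3^*-\sum_{j<J}a_jU^j\Big|\le C_J\gamma_1|U|^J.
\end{equation}
\begin{itemize}
\item[(a)] Suppose that $v$ is non-zero on the nearest $\tilde a$-$b$ pairs and vanishes on the other $\tilde a$-$b$ pairs. Then $|a_1|\ge c\gamma_1$.
\item[(b)] For the Hubbard interaction, $a_1=0$ and $a_2$ is real analytic in $\gamma_1>0$. As $\gamma_1\to0$,
\begin{equation}\label{a2}
a_2=\frac2{231\pi^2}\,\gamma_1^3\log\frac1{\gamma_1}+O(\gamma_1^3).
\end{equation}
In particular $a_2$ has at most finitely many zeros in $(0,R]$.
\end{itemize}
\end{theorem}

\point{Quadratic band touching} Any power of $U$ is much larger than the width of the window. This gives the following result.

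\begin{theorem}\label{thm:zero}
Let $\gamma_3=0$, fix $\gamma_1$, and suppose that some $a_j(\gamma_1)$ is non-zero. Let $a_\nu$ be the first such coefficient. Then, for all sufficiently small real $U\neq0$, the ground state is a Dirac semimetal with eight Fermi points $\cF_t$, where
$$t=-\gamma_1a_\nu U^\nu\big(1+O(|U\log|U||)\big).$$
Moreover, there is a polynomial $P$ such that
\begin{equation}\label{logsing}
e_0=P(U)+\frac{n_s\,\nu\,\gamma_1^3a_\nu^4}{32\sqrt3\,\pi}\,U^{4\nu}\log|U|+O(U^{4\nu}).
\end{equation}
The implied constants may depend on $\gamma_1$.
\end{theorem}

In case (a), this applies to every $\gamma_1$ with $\nu=1$, and the threshold on $|U|$ for the existence of the semimetal is uniform in $\gamma_1\in(0,R]$. For the Hubbard interaction it applies with $\nu=2$ to all small $\gamma_1$, and to all but finitely many $\gamma_1$ in any bounded interval.

\subsection{Sketch of the proof}

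\point{One regime instead of three} As in \cite{BGM06,GJ16}, we integrate one scale at a time and absorb all quadratic terms into the propagator. We label the scales by the distance $\ell$ to the Fermi points, and not by the energy. The energy at distance $\ell$ is of order $E=\ell(\ell+|t|)/(\ell+\gamma_1)$, and the dimensionless coupling is $|U|\ell^2/E$. Its sum over scales is at most a constant times $|U|(1+\gamma_1\log(4/|t|))$. This is the only quantity that has to be small.

\point{One relevant parameter} By symmetry, the secondary Fermi points are determined by the zero of a function of one variable. We either follow this zero by moving the cutoffs, or hold it fixed by adjusting $\gamma_3$. Holding it at $0$ for as many scales as the marginal flow allows defines $\gamma_3^*$. Under \eqref{window}, the zero leaves the origin before that scale is reached. From then on the interaction is irrelevant.

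\point{The generated warping} The coefficient $a_2$ is given by a single Feynman diagram. For small $\gamma_1$ it is dominated by the distances between $1$ and $\gamma_1^{-1}$, where it can be computed exactly.

\subsection{Outline}

Section~\ref{sec:model} recalls the functional integral and its symmetries, and section~\ref{sec:free} treats the free propagator. The multiscale integration is defined in section~\ref{sec:scheme} and bounded in sections~\ref{sec:bounds} and~\ref{sec:dressed}. Section~\ref{sec:flow} controls the Fermi points. Section~\ref{sec:limit} completes the proofs of the Main Theorem and Theorem~\ref{thm:an}. Theorems~\ref{thm:crit} and~\ref{thm:zero} are proved in section~\ref{sec:zero}, with the computation of $a_1$ and $a_2$ left to the appendices.

\section{The model}\label{sec:model}

\subsection{Grassmann integrals}

\point{Determinant bounds} A propagator $g$ has {\it determinant bound} $\fb$ if
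$$\big|\det\big(\langle u_i,u_j'\rangle\,g(\xx_i,\yy_j)\big)_{i,j\le m}\big|\le\fb^{2m}$$
for all $m$, all points $\xx_i,\yy_j$ and all unit vectors $u_i,u'_j$. We use three facts, for which see \cite{PS08}.
\begin{itemize}
\item By Gram's inequality, one may take $\fb^2=\frac C{\beta L^2}\sum_\kk|g(\kk)|$.
\item A sum of propagators has the sum of their determinant bounds as a determinant bound.
\item The propagator with Fourier coefficients $(ik_0+1)^{-1}$ has a determinant bound independent of $\beta$ and $L$. This is the theorem of Pedra and Salmhofer.
\end{itemize}
At a jump in time, we give a propagator the mean of its one-sided limits. This differs from a one-sided convention by a multiple of the identity matrix, which is a Gram matrix. Hence, for $\beta\ge1$,
\begin{equation}\label{PS}
|g(\kk)-(ik_0+1)^{-1}|\le\frac C{1+k_0^2}\quad\Longrightarrow\quad g\text{ has determinant bound }C'.
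\end{equation}

\point{The functional integral} Restrict time to $\frac\beta N\mathbb Z$ and read $\int dx_0$ as a Riemann sum. Let $\psi^\pm$ be Grassmann fields, antiperiodic in time. Let $P_g$ be the Gaussian expectation with $\int P_g(d\psi)\psi^-_\xx\psi^+_\yy=g(\xx,\yy)$, diagonal in spin. Put
$$\cV(\psi)=U\int dx_0\sum_{x,y,s,s'}v(x,y)\,\psi^+_{x_0,x,s}\psi^-_{x_0,x,s}\psi^+_{x_0,y,s'}\psi^-_{x_0,y,s'}.$$
If $g$ is the free Schwinger function, restricted to the time lattice, then
\begin{equation}\label{grass}
\frac{\mathrm{Tr}\,e^{-\beta\mathcal H}}{\mathrm{Tr}\,e^{-\beta\mathcal H}|_{U=0}}=\lim_{N\to\infty}\int P_g(d\psi)\,e^{-\cV(\psi)}.
\end{equation}
Indeed, by Wick's rule, the coefficient of $U^m$ on the right is a Riemann sum for the corresponding term of the Duhamel series on the left. The convention at the jump produces the terms $-\frac12$. By \eqref{PS} that coefficient is at most $C_{\beta,L}^m/m!$, uniformly in $N$. The same argument applies with two fields inserted. Consequently, if $T$ is the quadratic kernel of $-\log\int P_g(d\zeta)e^{-\cV(\psi+\zeta)}$, the finite-volume Schwinger function is the limit of $g-gTg$ as $N\to\infty$.

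\subsection{Symmetries of the system}\label{sec:sym}

The following symmetries are among those listed in \cite{GJ16}. Let $\Gamma=\mathrm{diag}(1,1,-1,-1)$. We call a kernel $F$ {\it symmetric} if it is invariant under the rotation and the reflection, and
\begin{equation}\label{sym}
F(k_0,-k)=F(k_0,k)^T,\qquad\Gamma F(-k_0,k)\Gamma=-F(k_0,k).
\end{equation}
These two relations correspond to the maps $\psi^\pm_{x_0,x}\mapsto i\psi^\mp_{-x_0,x}$ and $\psi^\pm_{x_0,x}\mapsto\pm\Gamma_x\psi^\pm_{-x_0,x}$, which preserve $\cV$. The kernel $A$ is symmetric. Since our cutoffs will respect these maps, so are all the propagators and quadratic kernels below, also for complex parameters. They are multiples of the identity in spin, because $\cV$ is invariant under unitary spin rotations. For real parameters they are real in $\xx$-space, so that $F(k_0,k)^\dagger=F(-k_0,k)$.

At $k_0=0$ a symmetric kernel has vanishing diagonal blocks, and off-diagonal blocks $M(k)$ and $M(-k)^T$. Under $\mathcal G$, the functions $M_{11},M_{12},M_{21},M_{22},\det M$ are multiplied by the same cube roots of unity as $1,f,f,\bar f,\bar f$. The rotation by $2\pi/3$ about $K$ belongs to $\mathcal G$ and multiplies $f$ by a non-trivial root. Therefore
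\begin{equation}\label{atK}
M_{12}(K)=M_{21}(K)=M_{22}(K)=0 .
\end{equation}
If a $C^1$ function $F$ transforms like $\bar f$, then $\nabla F(K)$ and $\nabla\bar f(K)\neq0$ lie in the same one-dimensional eigenspace of that rotation. Hence
\begin{equation}\label{dot}
\nabla F(K)=\dot F\,\nabla\bar f(K),\qquad\dot F:=\frac d{ds}F(p(s))\Big|_{s=0}.
\end{equation}

\section{Free propagator}\label{sec:free}

In this section constants depend only on $R$. We write $x\asymp y$ for $cy\le x\le Cy$.

\subsection{Fermi points}

\begin{lemma}\label{lem:zeros}
Let $t\in J_{2R}$ and $d=\mathrm{dist}(k,\cF_t)$. Then $|f^2-t\bar f|\asymp d\,(d+|t|)$.
\end{lemma}

\begin{proof}
The zeros of $w\mapsto w^2-t\bar w$ are $0$ and the solutions of $w^3=t^3$. Its Jacobian is $4|w|^2-t^2$, so they are non-degenerate if $t\neq0$. Dual lattice translations multiply $f$ by arbitrary cube roots of unity, so it suffices to solve $f(k)=s$ for $s\in\{0,t\}$. In that case the three numbers $e^{ik\cdot\delta_j}$ are the roots of $X^3-sX^2+sX-1$. They are thus determined up to a permutation, which means that $k\in\mathcal Gp(s)$. At $p(s)$, with $2\cos\varphi=s-1$, we have $\nabla f=(i(1-\cos\varphi),-\sqrt3\sin\varphi)$. So $f$ is a local diffeomorphism there when $-1<s<3$.

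For $|t|$ bounded below, the lemma follows by compactness. For small $t$, both sides are of order one away from $\mathcal GK$. Near $K$ we use $w=f(k)$ as a coordinate, and homogeneity reduces the claim to $t\in\{0,\pm1\}$. There it follows from the non-degeneracy of the zeros and the quadratic growth at infinity, the case $t=0$ being trivial.
\end{proof}

\subsection{Behavior at a given distance from the Fermi points}

Given $0<\ell\le\frac1{10}$ and $t\in J_{2R}$, define
\begin{equation}\label{scales}
\rho=\ell+|t|,\quad\mu=\ell+2R^2\gamma_1,\quad E=\frac{\ell\rho}\mu,\quad\lambda=\frac{\ell^2}E,\quad\|\qq\|=\Big(\frac{q_0^2}{E^2}+\frac{|q|^2}{\ell^2}\Big)^{1/2}.
\end{equation}
Then $c\ell^2\le E\le\ell\le\rho\le\mu$. Let
$$\Omega=\Big\{\kk:\min_{p\in\cF_t}\|\kk-\pp\|\le2\Big\},\qquad\Omega'=\Big\{\kk:10^{-4}\le\min_{p\in\cF_t}\|\kk-\pp\|\le2\Big\}.$$
On $\Omega$ we have $|f|\le C\rho$, $|B^t|\le C\mu$ and $|\det B^t|\le C\mu E$. On $\Omega'$, either $d\ge c\ell$ or $|k_0|\ge cE$. Since $E+\gamma_1\ge c\mu$, lemma~\ref{lem:zeros} and \eqref{detA} give
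\begin{equation}\label{detfree}
\det A^t\le C\mu^2E^2\ \text{ on }\Omega,\qquad\det A^t\ge c\mu^2E^2\ \text{ on }\Omega'.
\end{equation}

We need these bounds to be stable. Let $\kk\in\Omega$ and $0<\varepsilon\le1$. We say that a matrix
$$X=\begin{pmatrix}ik_0&M_+\\M_-^T&ik_0\end{pmatrix}+Y$$
is {\it $\varepsilon$-close} to $A^t(\kk)$ if
\begin{equation}\label{close}
|M_\pm-B^t(\pm k)|\le\varepsilon\mu,\qquad|\det M_\pm-\det B^t(\pm k)|\le\varepsilon\mu E,\qquad|Y|\le\varepsilon E .
\end{equation}

\begin{lemma}\label{lem:matrix}
For such an $X$, the adjugate matrix satisfies $|\mathrm{adj}\,X|\le C\mu^2E$, and
\begin{equation}\label{detX}
\det X=k_0^4+k_0^2\,\mathrm{tr}(M_+M_-^T)+\det M_+\det M_-+O(\mu^2E|Y|)=\det A^t+O(\varepsilon\mu^2E^2).
\end{equation}
In particular, if $\varepsilon$ is small and $\kk\in\Omega'$, then $|X^{-1}|\le C/E$ and $\det X/\det A^t=1+O(\varepsilon)$.
\end{lemma}

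\begin{proof}
Let $X_0$ be $X$ with $k_0$ and $Y$ replaced by $0$. Up to sign, a non-zero $3\times3$ minor of $X_0$ is $\det M_\pm$ times an entry of $M_\mp$, so it is $O(\mu^2E)$. The entries of $X_0$ are $O(\mu)$ and $E\le\mu$. The bound on the minors therefore survives any perturbation of size $O(E)$. These minors are the derivatives of the determinant, so removing $Y$ changes $\det X$ by $O(\mu^2E|Y|)$. For $Y=0$ the first formula in \eqref{detX} is exact. The second follows from \eqref{close}.
\end{proof}

\section{Multiscale integration scheme}\label{sec:scheme}

The scheme involves two small constants. The first, $\varepsilon$, depends only on $R$ and is fixed in lemma~\ref{lem:wiener}. Outside the proof of that lemma, constants may depend on it. The second, $\theta$, is chosen afterwards. Until section~\ref{sec:zero}, the constants $C,c$ do not depend on $\theta$ unless this is displayed. The threshold $U_0$ is chosen last.

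\subsection{Multiscale decomposition}

Let $\ell_n=8^{-n}\varepsilon$ for $n\ge0$. Let $n_0$ be the first $n$ with $\ell_n\le\gamma_1^2$, and put $r_n=\ell_{\max(n,n_0)}$. Then $c\gamma_1^2\le r_0\le\gamma_1^2$. A {\it path} is a real sequence $(t_n)$ with
$$t_0=\dots=t_{n_0}\in J_R,\qquad|t_{n+1}-t_n|\le2\theta\ell_n .$$
It records where the cutoffs are centered. For $m\ge n$ we have $|t_m-t_n|\le3\theta r_n$, and in particular $t_n\in J_{2R}$. The objects of section~\ref{sec:free} at $(\ell,t)=(\ell_n,t_n)$ carry the index $n$. We put
$$\eta_n:=|U|\big(1+\gamma_1\log(4/\rho_n)\big).$$
At fixed $t$, the ratio $\rho/\mu$ is non-decreasing in $\ell$. Also $\rho_m\asymp\ell_m+|t_n|$ for $m\le n$, and $\lambda_m\le\ell_m+2R^2\gamma_1\ell_m/\rho_m$. It follows that
\begin{equation}\label{ratios}
\frac1{128}\le\frac{E_{n+1}}{E_n}\le\frac3{16},\qquad\frac{E_n}{E_m}\le C\frac{\ell_n}{\ell_m}\quad(m\le n),\qquad|U|\sum_{m=0}^n\lambda_m\le C\eta_n .
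\end{equation}

Fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define $\chi_{-1}=1$ and
$$\chi_n(\kk)=1-\prod_{p\in\cF_{t_n}}\big(1-\chi(\|\kk-\pp\|_n)\big).$$
These functions are invariant under $\mathcal G$, $k\mapsto-k$ and $k_0\mapsto-k_0$. We have $|p(t_{n+1})-p(t_n)|\le C\theta\ell_n$. Together with \eqref{ratios}, this shows that $\chi_n=1$ on the support of $\chi_{n+1}$. It also shows that $10^{-3}\le\min_p\|\kk-\pp\|_n\le1$ on the support of $\chi_n-\chi_{n+1}$, which thus lies well inside $\Omega_n'$.

\subsection{The flow}

We allow $U$ and $G$ to be complex. Start from $A_{-1}=\tilde A_{-1}=A$ and $\cV_{-1}=\cV$. For $n\ge-1$ define
\begin{equation}\label{flow}
\begin{gathered}
g_n=(\chi_n-\chi_{n+1})\tilde A_n^{-1},\\
-\log\int P_{g_n}(d\zeta)\,e^{-\cV_n(\psi+\zeta)}=\beta L^2\fe_{n+1}+(\psi^+,\sigma_{n+1}\psi^-)+\cV_{n+1}(\psi),\\
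A_{n+1}=A_n+\sigma_{n+1},\qquad\tilde A_{n+1}=A_n+\chi_{n+1}\sigma_{n+1}.
\end{gathered}
\end{equation}
Here $\cV_{n+1}$ collects the terms of degree at least four, and the momenta of $\psi$ are unrestricted.

We extend $\sigma_n(\kk)$ to all $\kk\in\mathbb R^3$ by using the shortest representative of $\xx$ on the torus, with equal weights in case of a tie. This preserves the symmetries. Then $g_n(\kk)$ is defined on $\mathbb R^3$. The finite-volume propagator is the periodization of its inverse Fourier transform, antiperiodic in time.

We assume $N,L\ge\beta\ge1$. We also consider \eqref{flow} with $N=\infty$, with $N=L=\infty$, and with $N=L=\beta=\infty$. In these cases kernels are measures, and the second line of \eqref{flow} is defined by its cumulant series, per unit volume. We call the last case the {\it ground state flow}. All estimates below hold uniformly in the four cases.

Let $B_n(k)$ be the upper right block of $A_n(0,k)$, and put
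\begin{equation}
D_n(k)=-\det B_n(k),\qquad d_n(s)=\frac{D_n(p(s))}s .
\end{equation}
Since $D_n(K)=0$, the function $d_n$ extends continuously to $s=0$. It is real for real parameters, and $d_{-1}(s)=s-G$. Its zero locates the secondary Fermi points of $A_n$.

The flow is {\it admissible up to $n$} if $|U|<\theta^2$, $|G-t_0|<\theta r_0$, the kernels $\sigma_0,\dots,\sigma_n$ are defined, and
\begin{equation}\label{adm}
\eta_m<\theta^2,\qquad|d_m(t_m)|<\theta r_m\qquad(0\le m\le n).
\end{equation}
Note that $\sigma_m$ depends on the path only through $t_0,\dots,t_m$.

\section{Constructive bounds}\label{sec:bounds}

Let $|\xx|_n=E_n|x_0|+\ell_n|x|$. For a translation invariant kernel $W$, let $\|W\|_n$ be its $L^1$ norm per unit volume with the weight $(1+\mathrm{diam}_n)^3$. Here $\mathrm{diam}_n$ is the diameter of the set of arguments for the distance $|\cdot|_n$. These norms decrease with $n$. For an even potential $\cW$ with kernels $W_{2l}$, put $\|\cW\|_{n,h}=\sum_{l\ge0}h^{2l}\|W_{2l}\|_n$.

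\subsection{Integration of one scale}

The following lemma is standard \cite{GK85,Le87,SW00}. We recall the proof because of the weights.

\begin{lemma}\label{lem:step}
Let $g$ have determinant bound $\fb$, and let $\|g\|_n\le\alpha$. Put $\mathcal E\cW=\int P_g(d\zeta)\cW(\cdot+\zeta)$ and $\cW'=-\log\int P_g(d\zeta)e^{-\cW(\cdot+\zeta)}$. Then $\|\mathcal E\cW\|_{n,h}\le\|\cW\|_{n,h+\fb}$. If $\alpha\fb^{-2}\|\cW\|_{n,h+2\fb}\le c$, the cumulant series of $\cW'$ converges, and
$$\|\cW'-\mathcal E\cW\|_{n,h}\le C\alpha\fb^{-2}\|\cW\|_{n,h+2\fb}^2 .$$
Here $c$ and $C$ are absolute constants.
\end{lemma}

\begin{proof}
Let $F(h)=\|\cW\|_{n,h}$. In $\mathcal E\cW$ each field is either external, and counts $h$, or contracted, and counts $\fb$. This gives the first bound.

For the cumulant of order $s\ge2$ we use the Battle-Brydges-Federbush formula \cite{BF84}, as stated in \cite[lemma~2.1]{GJ16}. It expresses the cumulant as a sum over trees on the $s$ vertices. Each tree line carries a propagator. The other contracted fields give an average of determinants of the kind that define $\fb$. The weight of the external fields is at most the product of the weights of the vertices and of the tree lines. A tree with degrees $d_i$ thus contributes at most $(C\alpha)^{s-1}\prod_iF^{(d_i)}(h+\fb)$.

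By Cauchy's estimate, $F^{(d)}(h+\fb)\le d!\,\fb^{-d}F(h+2\fb)$. There are $(s-2)!/\prod_i(d_i-1)!$ trees with given degrees, and $\sum_id_i=2s-2$. After division by $s!$, the term of order $s$ is at most $(C\alpha\fb^{-2})^{s-1}F(h+2\fb)^s$. We sum over $s\ge2$.
\end{proof}

\subsection{Ultraviolet integration}

By \eqref{detA} and lemma~\ref{lem:zeros}, $|(A^{t_0})^{-1}|\le C/(1+|k_0|)$ on the support of $1-\chi_0$. The same holds for $A^{-1}$ whenever $|A-A^{t_0}|\le c$, even for complex hoppings. This is the case if $|G-t_0|<\theta r_0$. Then \eqref{PS} applies to $g_{-1}$, so $g_{-1}(\xx)$ is bounded. All derivatives of $g_{-1}(\kk)$ of positive order are integrable, so $g_{-1}(\xx)$ decays faster than any power. Thus
\begin{equation}\label{uv}
\|g_{-1}\|_0\le C,\qquad g_{-1}\text{ has determinant bound }C.
\end{equation}

\subsection{Power counting}

\begin{proposition}\label{prop:pc}
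Let $n\ge-1$. Assume \eqref{uv}, assume that $|U|,\eta_0,\dots,\eta_n\le2\theta^2$, and assume that
\begin{equation}\label{gbound}
\|g_m\|_m\le C_0/E_m,\qquad g_m\text{ has determinant bound }C_0\ell_m\qquad(0\le m\le n).
\end{equation}
If $\theta$ is small enough, depending on $C_0$, then for $0\le m\le n+1$
\begin{gather}
\|\sigma_m\|_m\le C|U|\ell_m^2,\qquad|\fe_m|\le C|U|\ell_m^4,\label{sbound}\\
|\nabla_k\sigma_m|\le C|U|(m+1)\ell_m^2\quad\text{if }\ell_m\ge\gamma_1.\label{sgrad}
\end{gather}
\end{proposition}

\begin{proof}
Let $h_m=112\,C_0\ell_m$, so that $h_{m+1}+2C_0\ell_m=h_m/7$. Let $W_m$ be the quartic kernel of $\cV_m$, and let $y_m$ be the $\|\cdot\|_{m,h_m}$ norm of its terms of degree at least six. By \eqref{uv} and lemma~\ref{lem:step}, the claims hold for $m=0$, and also $\|W_0\|_0\le C_1|U|$ and $y_0\le CU^2$. We prove by induction that
$$\|W_m\|_m\le2C_1|U|,\qquad y_m\le C_2U^2\lambda_m\ell_m^4 .$$

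For small $\theta$ these bounds give $\|\cV_m\|_{m,h_m}\le C|U|\ell_m^4$, with $C$ independent of $C_2$. The small parameter in lemma~\ref{lem:step} is then $C|U|\lambda_m\le C\theta^2$. The non-linear term in that lemma is at most $CU^2\lambda_m\ell_m^4$. The linear image of the terms of degree at least six has $\|\cdot\|_{m,h_{m+1}}$ norm at most $7^{-6}y_m$. This proves \eqref{sbound} at $m+1$, and gives
$$y_{m+1}+h_{m+1}^4\|W_{m+1}-W_m\|_m\le7^{-6}y_m+CU^2\lambda_m\ell_m^4 .$$
By \eqref{ratios},
$$\lambda_{m+1}\ell_{m+1}^4\ge\tfrac{16}3\,8^{-6}\lambda_m\ell_m^4>2\cdot7^{-6}\lambda_m\ell_m^4 .$$
So the bound on $y_m$ propagates if $C_2$ is large. Next, $\|W_{m+1}-W_m\|_m\le CU^2\lambda_m$. By \eqref{ratios} these increments sum to at most $C\theta^2|U|\le C_1|U|$, which closes the induction.

Suppose now that $\ell_m\ge\gamma_1$. Then $\lambda_j\le C\ell_j$ for $j\le m$. The first spatial moment of $W_m$ is therefore at most
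$$C|U|+C\sum_{j<m}U^2\lambda_j/\ell_j\le C|U|(m+1).$$
The kernel $\sigma_{m+1}$ is the contraction of $W_m$ with one propagator, plus a remainder of norm $CU^2\lambda_m\ell_m^2$. Since $|g_m(\xx)|\le C\ell_m^2$, this gives \eqref{sgrad} at $m+1$.
\end{proof}

We record three consequences of \eqref{sbound} and \eqref{ratios}. With $\Sigma_n=\sum_{m=0}^n\sigma_m$ and $j\le3$,
\begin{equation}\label{conseq}
|\nabla_k^j\sigma_m|\le C|U|\ell_m^{2-j},\qquad|\partial_{k_0}\Sigma_n|\le C\eta_n,\qquad\|\sigma_n\|_n+\int|\xx|_n^3|\Sigma_n(\xx)|\le C\eta_nE_n .
\end{equation}
For the last one, note that $\sum_{m\le n}(\ell_n/\ell_m)^3\ell_m^2\le C\ell_n^2=C\lambda_nE_n$.

\section{The dressed propagator}\label{sec:dressed}

We now show that admissibility implies \eqref{gbound}.

\subsection{From pointwise bounds to $\xx$-space bounds}

\begin{lemma}\label{lem:wiener}
There are $\varepsilon$ and $C_0$, depending only on $R$, with the following property. Suppose that $A_n$ is $\varepsilon$-close to $A^{t_n}$ on $\Omega_n$, and that $\|\sigma_n\|_n+\int|\xx|_n^3|\Sigma_n|\le\varepsilon E_n$. Then $g_n$ is defined and satisfies \eqref{gbound}.
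\end{lemma}

\begin{proof}
In this proof constants depend only on $R$, and we drop the index $n$ from the scales. We regard all functions of $k$ as periodic under the dual of the lattice generated by the $\delta_j$. Then $\|\cdot\|_n$, computed in infinite volume, is a Banach algebra norm that dominates the supremum. Fix $p\in\cF_{t_n}$, put $\qq=\kk-\pp$, and use the rescaled variables $(q_0/E,q/\ell)$. For a function supported in $\|\qq\|\le4$, the norm $\|\cdot\|_n$ is at most $C$ times its $C^7$ norm in these variables.

Let $\Psi=\chi(\|\qq\|/4)$, and let $T_\xx$ be the Taylor polynomial of degree two of $e^{-i\qq\cdot\xx}$ in $\qq$. Then
$$\|\Psi\cdot(e^{-i\qq\cdot\xx}-T_\xx)\|_n\le C|\xx|_n^3 .$$
For $|\xx|_n\le1$ this follows from the $C^7$ bound. For $|\xx|_n>1$ we bound the two terms separately, the first being a translate in $\xx$-space. Now let $P$ be the Taylor polynomial of degree two of $A_n$ at $\pp$. The hopping terms have third moment $C\ell^3\le C\varepsilon E$, and $ik_0$ is already a polynomial. Therefore $\|\Psi\cdot(A_n-P)\|_n\le C\varepsilon E$. Since $\tilde A_n=A_n-(1-\chi_n)\sigma_n$, on $\|\qq\|\le2$ we have
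$$\tilde A_n=P+Y,\qquad\|Y\|_n\le C\varepsilon E .$$

On that ball $P$ is $C\varepsilon$-close to $A^{t_n}$. By lemma~\ref{lem:matrix} and \eqref{detfree},
$$|\mathrm{adj}\,P|\le C\mu^2E,\qquad|\det P|\le C\mu^2E^2,$$
and $|\det P|\ge c\mu^2E^2$ on the part of the ball in $\Omega_n'$. These are polynomials of bounded degree, so their rescaled derivatives obey the same upper bounds. Hence $\|\varphi P^{-1}\|_n\le C/E$ for every $\varphi$ with bounded rescaled derivatives that is supported in that part of the ball.

Write $\chi_n-\chi_{n+1}$ as a sum of boundedly many such functions $\varphi$. For each of them choose another one, $\varphi'$, equal to $1$ on the support of $\varphi$. For small $\varepsilon$ the series
$$\varphi\tilde A_n^{-1}=\varphi P^{-1}\sum_{j\ge0}(-Y\varphi'P^{-1})^j$$
converges, and gives $\|g_n\|_n\le C/E$.

Periodization does not increase this norm. Restriction to the time lattice increases it by at most a constant factor, because $g_n$ equals its convolution in time with a Schwartz function of width $1/E$. Finally, the support of $g_n$ contains at most $C\beta E$ Matsubara frequencies, and none if $E<\pi/\beta$. If $E\ge\pi/\beta$ then $L\ell\ge1$, so it contains at most $CL^2\ell^2$ spatial momenta per Brillouin zone. Gram's inequality gives $\fb^2\le C\ell^2$.
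\end{proof}

\subsection{Improved estimate on inter-layer terms}

Uniformity as $\gamma_1\to0$ requires that the inter-layer part of $\Sigma_n$ be proportional to $\gamma_1$. As in \cite{GJ16}, this comes from changing the sign of the fields in one layer. We combine that symmetry with the Schwarz lemma.

In the next two lemmas, we assume that the flow is admissible up to $n-1$ and that \eqref{gbound} holds for $m<n$. Thus \eqref{sbound}--\eqref{conseq} hold up to scale $n$. We write $S=B_n-B$.

\begin{lemma}\label{lem:inter}
We have $|S_{11}(K)|+|\dot S_{22}|\le C|U|\gamma_1$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a small constant, independent of $\theta$. By \eqref{conseq}, the scales with $\kappa\ell_m<\gamma_1$ contribute at most $C|U|\gamma_1/\kappa$.

For the other scales, replace $(\gamma_1,\gamma_3)$ by $(z\gamma_1,z\gamma_3)$ in $A$, keeping the scales and cutoffs unchanged. We claim that $\sigma_m$ is analytic in $z$, and satisfies \eqref{sbound} and \eqref{sgrad}, on the disc $|z|\gamma_1\le\kappa\ell_m$. For $m=0$ this follows from \eqref{uv}, since $|A-A^{t_0}|\le C\kappa$.

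Assume the claim for all $j\le m$. The sign change in the upper layer preserves $\cV$ and maps $z$ to $-z$. The inter-layer entries $\sigma_j^\perp$ are therefore odd in $z$, and the Schwarz lemma gives
\begin{equation}\label{schwarz}
|\sigma_j^\perp|+|\nabla_k\sigma_j^\perp|\le C\kappa^{-1}|U|(j+1)\ell_j\,|z|\gamma_1 .
\end{equation}
If $m<n$, sum this over $j\le m$ and use \eqref{atK} and \eqref{conseq}. On $\Omega_m$ we obtain $|B_m-B^{t_m}|\le C(\kappa+|U|)\ell_m$. On these scales $\mu_m\asymp E_m\asymp\ell_m$, so $A_m$ is $C(\kappa+\theta^2)$-close to $A^{t_m}$. For small $\kappa$ and $\theta$, lemma~\ref{lem:wiener} and proposition~\ref{prop:pc} give the claim for $m+1$.

Summing \eqref{schwarz} at $z=1$ completes the proof.
\end{proof}

\subsection{The dressed determinant}

\begin{lemma}\label{lem:D}
Let $\tilde G_n=(\gamma_1-S_{11}(K))(\gamma_3-\dot S_{22})$. Then $d_n(0)=-\tilde G_n$, and the following hold.
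\begin{itemize}
\item[(i)] For $s\in J_{2R}$, $|d_n(s)-(s-G)|\le C|U|\gamma_1^2$.
\item[(ii)] For $s\in J_{2R}\setminus\{0\}$ with $|s-t_n|\le2\theta\ell_n$, $|d_n'(s)-1|\le C\eta_n$.
\item[(iii)] If $n\ge1$, then $|d_n(t_n)-d_{n-1}(t_n)|\le C|U|\lambda_n\ell_n$.
\item[(iv)] If the flow is admissible up to $n$, then $A_n$ is $C\theta$-close to $A^{t_n}$ on $\Omega_n$. Moreover $|\nabla(D_n-f^2+t_n\bar f)|\le C\theta\rho_n$ there.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x=|k-K|$. By \eqref{atK}, \eqref{conseq} and lemma~\ref{lem:inter},
$$|S(K)|\le C|U|\gamma_1,\qquad|\nabla S|\le C|U|,\qquad|\nabla S(k)-\nabla S(K)|\le C|U|\sum_{m\le n}\min(x,\ell_m).$$
Also $|B(K)|=\gamma_1$. The difference $D_n-D_{-1}$ is a sum of products of an entry of $S$ with an entry of $B$ or $S$. Using \eqref{atK} and \eqref{dot}, we get, for bounded $x$,
\begin{equation}\label{Dexp}
D_n=f^2-\tilde G_n\bar f+\mathcal R,\qquad\mathcal R(K)=0,\qquad|\nabla\mathcal R(k)|\le C\omega(x),
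\end{equation}
where
$$\omega(x):=|U|\Big(x+\gamma_1\sum_{m\le n}\min(x,\ell_m)\Big)\le C|U|x\big(1+\gamma_1|\log(x+\ell_n)|\big).$$
The function $\omega$ is increasing and concave. From \eqref{Dexp},
$$d_n(s)=s-\tilde G_n+\mathcal R(p(s))/s .$$
The last term is $O(\omega(|s|))$, and its derivative is $O(\omega(|s|)/|s|)$. This proves (ii). Lemma~\ref{lem:inter} and $|\gamma_3|\le C\gamma_1$ give $|\tilde G_n-G|\le C|U|\gamma_1^2$. Since $\omega(2R\gamma_1^2)\le C|U|\gamma_1^2$, this proves (i).

For (iii), note that $D_n-D_{n-1}$ is bilinear in $\sigma_n$ and $B_n+B_{n-1}$. The latter is $O(\gamma_1)$ on the segment from $K$ to $p(t_n)$. On that segment, $D_n-D_{n-1}$ is therefore $O(|U|\gamma_1\ell_n^2)$, and its gradient is $O(|U|\mu_n\ell_n)$. Since it vanishes at $K$,
$$|d_n(t_n)-d_{n-1}(t_n)|\le C|U|\mu_n\ell_n\min(1,\ell_n/|t_n|)\le C|U|\lambda_n\ell_n .$$

For (iv), symmetry reduces us to $k$ within $2\ell_n$ of $K$ or of $p(t_n)$. There $x\le C\rho_n$, so $\omega(x)\le C\eta_n\rho_n$. Admissibility gives
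$$|t_n-\tilde G_n|\le|d_n(t_n)|+C\omega(\rho_n)\le C\theta\rho_n .$$
By \eqref{Dexp}, the function $D_n-f^2+t_n\bar f$ thus has gradient $O(\theta\rho_n)$. It equals $0$ at $K$ and $t_nd_n(t_n)$ at $p(t_n)$. So it is $O(\theta\rho_n\ell_n)=O(\theta\mu_nE_n)$ near both points. Next,
$$|B_n-B^{t_n}|\le|S|+\gamma_1^{-1}|G-t_n||f|\le C\theta\mu_n .$$
Finally, $Y=\Sigma_n(\kk)-\Sigma_n(0,k)$ is $O(\eta_nE_n)$ by \eqref{conseq}. These are the three conditions in \eqref{close}.
\end{proof}

\begin{proposition}\label{prop:ind}
Suppose that the flow is admissible up to $n\ge-1$. Then, for any choice of $t_{n+1}$ that continues the path, \eqref{gbound} holds for $m\le n$ and $\sigma_{n+1}$ is defined. The bounds \eqref{sbound}--\eqref{conseq} and lemma~\ref{lem:D} hold up to scale $n+1$. For a fixed path, these kernels are analytic in $(U,G)$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from \eqref{uv}. For small $\theta$, lemma~\ref{lem:D}(iv) and \eqref{conseq} give the hypotheses of lemma~\ref{lem:wiener}. That lemma gives \eqref{gbound} at scale $n$, and then proposition~\ref{prop:pc} applies. Analyticity follows from the uniform convergence of the series involved.
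\end{proof}

\section{Flow of the Fermi points}\label{sec:flow}

There are two ways of keeping the flow admissible: moving the cutoffs, or adjusting $G$.

\subsection{Moving the cutoffs}

\begin{lemma}\label{lem:move}
Let $U$ and $G$ be real, and let the flow be admissible up to $n\ge n_0$. For $m\ge n$, define $t_{m+1}$ as the zero of $d_m$ nearest to $t_m$. This continues the path, and the flow stays admissible for as long as $\eta_m<\theta^2$. Moreover
$$t_{n+1}-t_n=-d_n(t_n)\big(1+O(\eta_n)\big),\qquad|t_m-t_{n+1}|\le C|U|\ell_n\quad(m>n).$$
\end{lemma}

\begin{proof}
By lemma~\ref{lem:D}(ii) the zero exists, and $t_{m+1}-t_m=-d_m(t_m)(1+O(\eta_m))$. By (iii),
$$|d_{m+1}(t_{m+1})|\le C|U|\ell_{m+1}<\theta\ell_{m+1}.$$
This gives admissibility at the next scale. Summing these bounds gives the last estimate.
\end{proof}

\subsection{Adjusting the hopping}

In the rest of this section we consider the ground state flow. Fix $t\in J_R$ and take the constant path $t_n=t$. Let $\mathcal U_n$ be the complex disc $\{U:\eta_n<\theta^2\}$. The argument with nested discs below is of the kind used in \cite{BFS98}.

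\begin{lemma}\label{lem:tune}
For $n\ge n_0$ there is an analytic function $G_n$ on $\mathcal U_n$, real for real $U$, with the following property. For $G$ in the disc $\Delta_n=\{|G-G_n(U)|<\theta\ell_n/4\}$, the flow is admissible up to $n$, and
\begin{equation}\label{dG}
d_n(t)=-(G-G_n)\big(1+O(\eta_n/\theta)\big).
\end{equation}
Furthermore,
\begin{equation}\label{Gn}
|G_{n_0}-t|\le C|U|\gamma_1^2,\qquad|G_{n+1}-G_n|\le C|U|\ell_n .
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction that $d_n(t)$ vanishes at $G=G_n$, and that on $\Delta_n$
\begin{equation}\label{dder}
|\partial_Gd_n(t)+1|\le\frac{C|U|}\theta\Big(1+\sum_{m=n_0+1}^n\lambda_m\Big).
\end{equation}
The right side is at most $C\eta_n/\theta\le C\theta$. So \eqref{dder} implies \eqref{dG}, and also $|d_n(t)|<\theta\ell_n$ on $\Delta_n$.

For $|G-t|<\theta r_0/2$, lemma~\ref{lem:D}(i) shows that the flow is admissible up to $n_0$, and that $d_{n_0}(t)=t-G+O(|U|r_0)$. Rouch\'e's theorem gives the zero $G_{n_0}$, and Cauchy's estimate gives \eqref{dder}.

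Assume the claim for $n$, and let $U\in\mathcal U_{n+1}$. Then $d_{n+1}(t)$ is analytic on $\Delta_n$. By lemma~\ref{lem:D}(iii) it differs from $d_n(t)$ by $O(|U|\lambda_{n+1}\ell_n)$. On the concentric disc of half the radius, Cauchy's estimate gives \eqref{dder} for $n+1$. Rouch\'e's theorem gives a simple zero $G_{n+1}$ within $C|U|\ell_n$ of $G_n$. The half disc therefore contains $\Delta_{n+1}$. The zero is unique, so it is analytic in $U$ and real for real $U$.
\end{proof}

\subsection{The critical hopping}\label{sec:crit}

Take $t=0$ in lemma~\ref{lem:tune}. For complex $U$ with $0<|U|\le U_0$, let $n^*$ be the largest $n$ such that
$$|U|\big(1+\gamma_1\log(4/\ell_n)\big)\le\theta^2/2 .$$
For small $U_0$ we have $n^*\ge n_0$. We define
\begin{equation}
G^*(U):=G_{n^*}(U),\qquad\gamma_3^*:=G^*/\gamma_1 .
\end{equation}
By \eqref{Gn},
\begin{equation}\label{Gstar}
|G^*|\le C|U|\gamma_1^2,\qquad|G^*-G_n|\le C|U|\ell_n\quad(n_0\le n\le n^*).
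\end{equation}

\begin{proposition}\label{prop:all}
Assume the hypotheses of the Main Theorem, with $c=\theta^2/8$ in \eqref{window}. Then there is a path for which the ground state flow is admissible on all scales and $\sup_n\eta_n<\theta^2$. Its limit $t$ satisfies \eqref{tformula} and $|t-G|\le C|U|\gamma_1^2$.
\end{proposition}

\begin{proof}
By the definition of $n^*$ we have $\ell_{n^*}\le32\,e^{-2c/(\gamma_1|U|)}$. For small $U_0$ we also have $\gamma_1e^{c/(\gamma_1|U|)}\ge c/|U|\ge32$. So \eqref{window} implies that $|G-G^*|\ge\ell_{n^*}$.

Suppose first that $|G-G^*|\ge\theta r_0/8$. Take $t_0=G$. By lemma~\ref{lem:D}(i) the flow is admissible up to $n_0$, and $d_{n_0}(G)=O(|U|\gamma_1^2)$. Continue it by lemma~\ref{lem:move}. Then $t_m=G+O(|U|\gamma_1^2)$ for all $m$. Together with \eqref{Gstar} this gives $t_m=(G-G^*)(1+O(|U|/\theta))$. Hence $\eta_m\le C_\theta|U|$, and the continuation never stops if $U_0$ is small.

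Otherwise there is an $n\ge n_0$ with
\begin{equation}\label{exit}
\theta\ell_n/64\le|G-G^*|<\theta\ell_n/8,
\end{equation}
and necessarily $n<n^*$. By \eqref{Gstar}, $G\in\Delta_n$. So the path $t_0=\dots=t_n=0$ is admissible up to $n$, and $\eta_n\le\theta^2/2$. Continue it by lemma~\ref{lem:move}. By \eqref{dG} and \eqref{Gstar},
$$t_m=(G-G^*)\big(1+O(\eta_n/\theta)\big)\qquad(m>n).$$
Thus $\rho_m\ge\theta\ell_n/128$, and $\eta_m\le\eta_n+C_\theta|U|\le\frac34\theta^2$. Again the continuation never stops. Since $\ell_n\ge\gamma_1|\gamma_3-\gamma_3^*|$, we obtain \eqref{tformula}.

In both cases $d_m(t_{m+1})=0$ for large $m$. Lemma~\ref{lem:D}(i) then bounds $t-G$.
\end{proof}

\section{Ground state energy and Schwinger function}\label{sec:limit}

\subsection{Removal of the regularization}

\begin{lemma}\label{lem:conv}
Consider one of the three cases in which some of $(N,L,\beta)$ are infinite, and suppose that the flow is admissible up to $n$. Replace the last infinite entry by a large finite number. Then the flow with the same path is admissible up to $n$. As that number tends to infinity, $\fe_m$ and $\sigma_m(\kk)$ converge to their values in the given case for $m\le n+1$, the latter locally in $C^2$.
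\end{lemma}

\begin{proof}
Assume convergence up to scale $m\le n$. The inequalities in \eqref{adm} are strict, so admissibility up to $m$ persists. For $0\le j\le m$, the functions $g_j(\kk)$ converge uniformly and have a fixed support. Hence $g_{-1}(\xx),\dots,g_m(\xx)$ converge locally uniformly. They are uniformly bounded and have uniformly bounded third moments.

Freeze these propagators, and replace the factor $U$ in $\cV$ by $U'$. By proposition~\ref{prop:pc}, $\fe_{m+1}$ and $\sigma_{m+1}(\kk)$ are analytic and uniformly bounded for $|U'|\le2|U|$. It therefore suffices to prove convergence of their Taylor coefficients. Each coefficient is a finite sum of connected Feynman diagrams. In a diagram, the moment bounds along a spanning tree make the contribution of distant vertices uniformly small. On bounded sets we have Riemann sums or integrals of uniformly convergent, bounded, almost everywhere continuous functions. So each diagram converges.

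The uniform bound on third derivatives in \eqref{sbound} upgrades pointwise convergence of $\sigma_{m+1}$ to local $C^2$ convergence.
\end{proof}

\subsection{Proof of the Main Theorem}

By proposition~\ref{prop:all}, it remains to prove the following.

\begin{proposition}\label{prop:limit}
Let $U$ and $G$ be real. Suppose that the ground state flow is admissible on all scales, that $\sup_n\eta_n<\theta^2$, and that $t_n\to t\neq0$. Then the ground state is a Dirac semimetal with Fermi points $\cF_t$. Moreover
\begin{equation}\label{energy}
e_0=e_0|_{U=0}+\sum_{m\ge0}\fe_m-n_s\int d\kk\,\log\Big|\frac{\det A^\chi(\kk)}{\det A(\kk)}\Big|,\qquad A^\chi:=A+\sum_{m\ge0}\chi_m\sigma_m .
\end{equation}
\end{proposition}

\noindent{\it Proof.}

\point{Finite-volume flows} Fix a large $n$. By lemma~\ref{lem:conv}, the flow at $(\infty,\infty,\beta)$ is admissible up to $n$ for large $\beta$. Continue it by lemma~\ref{lem:move}. The new values $t_m$ stay within $C\theta\ell_n$ of $t$, so $\eta_m<\theta^2$ on all scales if $n$ is large. After finitely many steps $E_m<\pi/\beta$, and the propagators vanish. Two more applications of lemma~\ref{lem:conv} show that the same path works for large $L$, and then for large $N$.

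We now derive exact formulas for these finite flows. In them, the scales $m\le n$ converge to those of the ground state flow. The scales $m>n$ contribute an amount that tends to zero with $\ell_n$, uniformly in the regularization. This proves that the limits exist.

\point{Energy} By \eqref{conseq}, $A_{m-1}(\kk)$ and $\tilde A_m(\kk)$ each equal a Hermitian matrix plus $ik_0+O(\theta^2|k_0|)$. Their inverses are thus bounded by $2/|k_0|$.

Let $\bar g_m=\chi_m\tilde A_m^{-1}$. Since the cutoffs are nested, $\bar g_{m-1}=g_{m-1}+\chi_mA_{m-1}^{-1}$. After $g_{m-1}$ has been integrated out, we absorb $\sigma_m$ into the Gaussian expectation. This replaces $\chi_mA_{m-1}^{-1}$ by $\bar g_m$, and produces the factor $\prod_\kk Z_m(\kk)^{n_s}$, where $Z_m=\det(1+\chi_mA_{m-1}^{-1}\sigma_m)$. Therefore
$$-\frac1{\beta L^2}\log\Big|\int P_g(d\psi)e^{-\cV}\Big|=\sum_{m\ge0}\Big(\fe_m-\frac{n_s}{\beta L^2}\sum_\kk\log|Z_m(\kk)|\Big).$$
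The function $\log|Z_m|$ vanishes outside the support of $\chi_m$ and is continuous for $k_0\neq0$. Its modulus is at most $4\log(1+CE_m/|k_0|)$. Its normalized sum is thus $O(E_m\ell_m^2)$, and converges to the corresponding integral. Since $\prod_mZ_m=\det A^\chi/\det A$, formula \eqref{grass} gives \eqref{energy}.

\point{Schwinger function} Let $T_m$ be the quadratic kernel of $-\log\int P_{\bar g_m}(d\zeta)e^{-\cV_m(\psi+\zeta)}$. With $Q=\sigma_{m+1}$ and $X=\chi_{m+1}A_m^{-1}$, completing the square gives
\begin{equation}\label{Trec}
T_m=(1+QX)^{-1}Q+(1+QX)^{-1}T_{m+1}(1+XQ)^{-1}.
\end{equation}
After the limit $N\to\infty$ we have $s_2=\bar g_{-1}-\bar g_{-1}T_{-1}\bar g_{-1}$. Where $\chi_{m+1}=1$, we have $X=\bar g_m$ and $(1+XQ)^{-1}X=\bar g_{m+1}$. There \eqref{Trec} shows that $\bar g_m-\bar g_mT_m\bar g_m$ is unchanged when $m$ is replaced by $m+1$. Where $\chi_{m+1}=0$, it reads $T_m=\sigma_{m+1}+T_{m+1}$.

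Given $\kk\notin\{0\}\times\cF_t$, let $m\ge-1$ be the last index with $\chi_m(\kk)=1$. Then, at $\kk$,
\begin{equation}\label{s2}
s_2=A_m^{-1}-A_m^{-1}T_mA_m^{-1},\qquad T_{m+1}=\sum_{j\ge m+2}\sigma_j,
\end{equation}
and $T_m$ is given by \eqref{Trec}. These expressions match where $m$ changes, and the series converges uniformly by \eqref{sbound}. They therefore pass to the limit.

If $m\ge0$, then $\kk\in\Omega_m'$. Hence $|A_m^{-1}|\le C/E_m$ and $|T_m|\le C|U|\ell_m^2\le C\theta^2E_m$, so that
\begin{equation}\label{s2inv}
s_2^{-1}=A_m+(1-T_mA_m^{-1})^{-1}T_m=A_m+O(|U|\ell_m^2).
\end{equation}
By lemma~\ref{lem:D}(iv), the matrices $s_2^{-1}$ and $A^\chi$ are $C\theta$-close to $A^{t_m}$. So is $A^t$, because $|t-t_m|\le3\theta r_m$. Lemma~\ref{lem:matrix} gives
\begin{equation}\label{detratio}
\frac{\det s_2^{-1}}{\det A^t}=1+O(\theta),\qquad\frac{\det A^\chi}{\det A^t}=1+O(\theta).
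\end{equation}
This also holds if $m=-1$, since all three matrices then equal $A^{t_0}+O(\theta)$. In particular \eqref{dets} holds.

\point{The cones} Here the constants in $O(\cdot)$ may depend on $t$ and $\gamma_1$. For large $m$, $E_m$ is comparable to $\ell_m$. By \eqref{sbound}, the function $A_\infty=A+\sum_m\sigma_m$ is $C^1$. Its first order Taylor remainder is $O(\sum_m\min(|\qq|^2,\ell_m|\qq|))$. For $\kk=\pp+\qq$, the index $m$ in \eqref{s2inv} satisfies $\ell_m=O(|\qq|)$. Therefore
\begin{equation}\label{lin}
s_2(\pp+\qq)^{-1}=A_\infty(\pp)+\qq\cdot\partial A_\infty(\pp)+O\big(|\qq|^2\log|\qq|^{-1}\big).
\end{equation}

Let $B_\infty=\lim B_n$. Admissibility and symmetry give $\det B_\infty(p)=0$. By lemmas~\ref{lem:zeros} and~\ref{lem:D}(iv), the map $q\mapsto q\cdot\nabla\det B_\infty(p)$ is a bijection from $\mathbb R^2$ to $\mathbb C$. Hence $B_\infty(p)$ has rank one. Let $u_1$ and $u_2$ be unit vectors in the kernels of $B_\infty(p)^\dagger$ and $B_\infty(p)$. The kernel of the Hermitian matrix $A_\infty(\pp)$ is spanned by $(u_1,0)$ and $(0,u_2)$, which we take as the columns of $u$.

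The adjugate of $B_\infty(p)$ is a non-zero multiple of $u_2u_1^\dagger$. So $\xi(q):=u_1^\dagger(q\cdot\nabla B_\infty(p))u_2$ is a non-zero multiple of $q\cdot\nabla\det B_\infty(p)$. By section~\ref{sec:sym} and \eqref{conseq}, the matrix $-i\partial_{k_0}A_\infty(\pp)$ is block diagonal, Hermitian and positive. Thus $u^\dagger(\qq\cdot\partial A_\infty(\pp))u$ has the form of the $2\times2$ matrix in \eqref{cone}. Inverting \eqref{lin} by the Schur complement formula gives \eqref{cone}.\qed

\subsection{Proof of Theorem~\ref{thm:an}}

Apply lemma~\ref{lem:tune} with the given $t$, on the disc $|U|(1+\gamma_1\log(4/|t|))<\theta^2$. By \eqref{Gn}, the $G_n$ converge uniformly to an analytic function $G_\infty$, which lies in every $\Delta_n$. Put $\gamma_3(U)=G_\infty(U)/\gamma_1$. The flow with the constant path is then admissible on all scales and analytic in $U$. For real $U$, proposition~\ref{prop:limit} applies.

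The bounds on the right side of \eqref{s2}, and the second estimate in \eqref{detratio}, did not use that $U$ is real. So \eqref{s2} provides the analytic extension of $s_2$. For real $U$, $\det A^\chi$ is real by section~\ref{sec:sym}. Let $e^t$ be the free ground state energy at $G=t$. The free energies at $G$ and $t$ differ by $-n_s\int d\kk\log(\det A/\det A^t)$, so \eqref{energy} becomes
$$e_0=e^t+\sum_m\fe_m-n_s\int d\kk\,\log\frac{\det A^\chi}{\det A^t}.$$
On the whole disc, the ratio is $1+O(\theta)$, and it is $1+O(k_0^{-2})$ for large $k_0$. The right side is therefore analytic.\qed

\section{The model without trigonal warping}\label{sec:zero}

From now on $\theta$ is fixed and absorbed into the constants. The functions $G_n$ are those of lemma~\ref{lem:tune} at $t=0$.

\subsection{Proof of Theorem~\ref{thm:crit}}

\point{Asymptotic expansion} Let $u_n$ be the radius of $\mathcal U_n$. For $n=n_0+i$ we have $u_n\ge c/(1+i)$ and $\ell_n\le8^{-i}\gamma_1^2$. By \eqref{Gn} and Cauchy's estimate, the $j$-th Taylor coefficient of $G_{n+1}-G_n$ is $O(\ell_nu_{n+1}^{-j})$. So the $j$-th coefficient of $G_n$ converges, and we call its limit $\gamma_1a_j$.

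For $n<n^*$ we have $2|U|\le u_{n+1}$, and the Taylor remainder of order $J$ of $G_{n+1}-G_n$ is at most $C\ell_n(2|U|/u_{n+1})^J$. For $n\ge n^*$ we have $2|U|>u_{n+1}$, and its Taylor polynomial of degree $J-1$ is at most $J$ times that quantity. The remainder for $G_{n_0}$ is at most $C_J\gamma_1^2|U|^J$. Summing over $n$ proves \eqref{asym}.

\point{The first two coefficients} By lemma~\ref{lem:D}, the equation $d_n(0)=0$ that defines $G_n$ is equivalent to $\gamma_3=\dot S_{22}$. At $U=0$ we have $\sum_{m<n}g_m=(1-\chi_n)A^{-1}$. At $\gamma_3=0$, the $\tilde a$-$b$ entry of $A^{-1}$ is
\begin{equation}\label{gab}
g_\perp(\kk)=\frac{\gamma_1f^2}{(k_0^2+|f|^2)^2+\gamma_1^2k_0^2}.
\end{equation}
Its argument in space is $x\in\delta_1+\Lambda$. To first order in $U$, the $\tilde a$-$b$ entry of $\Sigma_n$ is the exchange term $2Uv(x)g_\perp(0,x)\delta(x_0)$, with $g_\perp$ cut off by $1-\chi_n$. Since $p'(0)=(0,-\frac23)$, letting $n\to\infty$ gives
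\begin{equation}\label{a1f}
a_1=\frac{4i}3\sum_{x\in\delta_1+\Lambda}x_2\,e^{-iK\cdot x}\,v(x)\,g_\perp(0,x).
\end{equation}

For the Hubbard interaction, every line that joins a vertex to itself vanishes, by \eqref{sym}. Hence $\sigma_m=O(U^2)$ for every $\gamma_3$, and $a_1=0$. The dressing of the propagators then does not affect $\Sigma_n$ at order $U^2$. At that order the only diagram is $U^2g(\xx,\yy)^2g(\yy,\xx)$, with $g=(1-\chi_n)A^{-1}$. By \eqref{sym}, $g(\yy,\xx)=g(\xx,\yy)$ for an $\tilde a$-$b$ pair. The decay bound \eqref{decay} below is uniform in the cutoff, so dominated convergence gives
\begin{equation}\label{a2f}
a_2=\frac{2i}3\int dx_0\sum_{x\in\delta_1+\Lambda}x_2\,e^{-iK\cdot x}\,g_\perp(x_0,x)^3 .
\end{equation}
Parts (a) and (b) follow from \eqref{a1f} and \eqref{a2f}; see appendices~\ref{app:1} and~\ref{app:2}.\qed

\subsection{Proof of Theorem~\ref{thm:zero}}

Here constants may depend on $\gamma_1$. By \eqref{asym}, $\gamma_3^*=a_\nu U^\nu(1+O(U))$. So $\gamma_3=0$ satisfies \eqref{window} for small $U\neq0$, and the Main Theorem gives the first assertion. It remains to prove \eqref{logsing}.

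Put $\vartheta=-\gamma_1a_\nu U^\nu$, and $w_n=c_1\ell_n^{1/\nu}$ with $c_1$ small. We split the integral in \eqref{energy} into the terms
$$I_n=\int d\kk\,(\chi_n-\chi_{n+1})\log\frac{\det A^\chi}{\det A},\qquad n\ge-1 .$$
The term $I_n$ involves only the scales up to $n+1$.

\point{One scale} Let $n\ge n_0$, and let $U$ be complex with $|U|\le w_n$. For small $c_1$ we have $n+1\le n^*$. By \eqref{asym} and \eqref{Gstar}, $|G_{n+1}|\le Cc_1\ell_n$, so $0\in\Delta_{n+1}$. The flow with $G=0$ and the zero path is thus admissible up to $n+1$. For this path, $F_n:=\fe_n-n_sI_n$ is analytic on $|U|\le w_n$ and bounded by $C\ell_n^4$. The finitely many terms with $n<n_0$ are analytic near $U=0$.

Put $\epsilon_n=(n+1)w_n$. Then $\eta_n+\ell_n\le C\epsilon_n$, and \eqref{dG} gives $\tilde G_n=\vartheta+O(\epsilon_n\ell_n)$. Near $K$, let $\xi$ be the linear part of $f(K+q)$, so that $|\xi|=\frac32|q|$. On the support of $\chi_n-\chi_{n+1}$, formulas \eqref{Dexp} and \eqref{detX} give
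$$\frac{\det A^\chi}{\det A}=Q(\vartheta,\qq)+O(\epsilon_n),\qquad Q:=\frac{\gamma_1^2q_0^2+(\xi^2-\vartheta\bar\xi)(\bar\xi^2-\vartheta\xi)}{\gamma_1^2q_0^2+|\xi|^4}.$$
The neighborhood of $-K$ contributes the same amount, and $\fe_n=O(\epsilon_n\ell_n^4)$. Let $c_4(\qq)$ be the coefficient of $\vartheta^4$ in $\log Q$. Since $w_n^{4\nu}\asymp\ell_n^4$, Cauchy's estimate shows that the coefficient of $U^{4\nu}$ in $F_n$ is
\begin{equation}\label{coef}
-2n_s(\gamma_1a_\nu)^4\int d\qq\,(\chi_n-\chi_{n+1})\,c_4+O(\epsilon_n),
\end{equation}
where the integral is over the neighborhood of $K$.

\point{Sum over scales} Let $U\neq0$ be real and small. Let $\bar n$ be the last $n$ with $2|U|\le w_n$, so that $\ell_{\bar n}\asymp|U|^\nu$. For small $c_1$, the index $n$ in \eqref{exit} exceeds $\bar n$. The path of proposition~\ref{prop:all} thus vanishes up to $\bar n+1$.

On the support of $\chi_{\bar n+1}$, both $|\det A^\chi|$ and $\det A$ lie between $ck_0^2$ and $C\ell_{\bar n}^4$. This follows from \eqref{detratio} and $|t|\le C\ell_{\bar n}$. The scales $n>\bar n$ therefore contribute $O(\ell_{\bar n}^4)=O(U^{4\nu})$ to \eqref{energy}.

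For $n\le\bar n$ we expand $F_n$ in powers of $U$. Its coefficient of order $j$ is $O(w_n^{4\nu-j})$. The orders $j>4\nu$ sum to $O(U^{4\nu})$. For $j<4\nu$, the sum over $n$ can be extended to infinity with an error $O(U^{4\nu})$, and this produces the polynomial $P$.

For $j=4\nu$ we sum \eqref{coef}. The errors are summable, and the cutoffs add up to $\chi_{n_0}-\chi_{\bar n+1}$. Since $|c_4|\le C(|q_0|+|q|^2)^{-2}$, we may replace this function by the indicator of $\ell_{\bar n}\le|\xi|\le1$, at a cost $O(1)$. For real $\vartheta$ and $\xi=|\xi|e^{i\varphi}$,
$$\int\frac{dq_0}{2\pi}\log Q=\frac{|\xi|^2}{\gamma_1}\Big(\Big|1-\frac\vartheta{|\xi|}e^{-3i\varphi}\Big|-1\Big).$$
The angular average of $|1-xe^{i\varphi}|$ is $1+\frac{x^2}4+\frac{x^4}{64}+\cdots$. The radial part of the normalized measure on the Brillouin zone is $|\xi|\,d|\xi|/(\sqrt3\pi)$. The sum of \eqref{coef} is therefore
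$$-\frac{2n_s(\gamma_1a_\nu)^4}{64\sqrt3\,\pi\gamma_1}\log\frac1{\ell_{\bar n}}+O(1)=\frac{n_s\nu\gamma_1^3a_\nu^4}{32\sqrt3\,\pi}\log|U|+O(1).$$
This proves \eqref{logsing}.\qed

\section{Conclusion}

We have constructed the weakly interacting ground state of the three-hopping model of bilayer graphene for $-1<\gamma_1\gamma_3<3$, outside an exponentially thin window around the curve $\gamma_3=\gamma_3^*(U,\gamma_1)$. The interaction moves this curve by a power of $U$. As a result, the model with quadratic band touching becomes a Dirac semimetal, with a ground state energy that is not analytic at $U=0$.

Several cases remain open. We prove nothing inside the window. The one-loop analysis of \cite{VY10,Va10} suggests that order generically sets in there, in which case the window cannot be removed. For the Hubbard interaction at $\gamma_3=0$, we have not excluded isolated values of $\gamma_1$ at which all the $a_j$ vanish. In particular we do not settle the specific value $\gamma_1=1$ simulated in \cite{PLMK16}; for this it would suffice to check that the convergent integral \eqref{a2f} is non-zero. Finally, we have not treated $\gamma_1\gamma_3\notin(-1,3)$, nor the terms $\gamma_4$ and $\Delta$ discussed in \cite{GJ16}, which create an extended Fermi surface.

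\appendix

\section{The first order coefficient}\label{app:1}

Let $v_3\neq0$ be the value of $v$ on the nearest $\tilde a$-$b$ pairs, for which $x=\delta_j$. Under the assumption of Theorem~\ref{thm:crit}(a), the exchange term is $2Uv_3g_\perp(0,\delta_1)\bar f(k)$. So $a_1=2v_3g_\perp(0,\delta_1)$.

Let $w=|f|^2$, and let $\langle\cdot\rangle$ be the average over the Brillouin zone. Integrating \eqref{gab} over $k_0$ and averaging over the three $\delta_j$ gives
$$g_\perp(0,\delta_1)=\frac{\gamma_1}6\Big\langle\frac{\mathrm{Re}f^3}{w\sqrt{4w+\gamma_1^2}}\Big\rangle .$$
From $\delta_i\cdot\delta_j=-\frac12$ for $i\neq j$ one finds
$$\Delta w=9-3w,\qquad\nabla f\cdot\nabla\bar f=\tfrac12(9-w),\qquad\nabla f\cdot\nabla f=3\bar f-f^2 .$$
Hence $|\nabla w|^2=9w-3w^2+6\,\mathrm{Re}f^3$, that is, $6\,\mathrm{Re}f^3=|\nabla w|^2-w\Delta w$. An integration by parts now gives
$$a_1=\frac{v_3\gamma_1}{18}\Big\langle\frac{|\nabla w|^2}w\,\frac{2w+\gamma_1^2}{(4w+\gamma_1^2)^{3/2}}\Big\rangle .$$
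The second fraction is at least $\frac12(36+R^2)^{-1/2}$. Therefore $|a_1|\ge c\gamma_1$.

\section{The second order coefficient for the Hubbard interaction}\label{app:2}
\setcounter{pt}{0}

The rotation invariant part of the propagator does not contribute to \eqref{a2f}, but its first lattice correction does. This mechanism was identified in \cite{PLMK16}, and evaluated in position space for a two-band continuum model in \cite{RVJ18}. We apply it to the lattice integral \eqref{a2f}, with error bounds.

\point{Expansion around $K$} Identify $\mathbb R^2$ with $\mathbb C$, and write $z=x_1+ix_2$. Then $e^{iK\cdot\delta_j}=\delta_j$, and
$$f(K+q)=\frac{3i}2\Big(q+\frac i4\bar q^2+O(|q|^3)\Big).$$
Accordingly we write $\gamma_1^{-1}g_\perp(q_0,K+q)=h_0+h_1+h_2$, where
$$h_0=\frac{-\frac94q^2}{(q_0^2+\frac94|q|^2)^2+\gamma_1^2q_0^2},\qquad h_1=\frac i4\big(\bar q^2\partial_q-q^2\partial_{\bar q}\big)h_0,$$
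and $h_2$ is the remainder. Put $\phi_j(\xx)=\int d\qq\,e^{i\qq\cdot\xx}\chi(|\qq|/\varepsilon)h_j$ and $\phi=\phi_0+\phi_1+\phi_2$. Since $g_\perp(\xx)$ is real,
\begin{equation}\label{valleys}
\gamma_1^{-1}g_\perp(\xx)=e^{iK\cdot x}\phi+e^{-iK\cdot x}\bar\phi+\phi_{\rm reg},
\end{equation}
where $\phi_{\rm reg}$ decays faster than any power, uniformly in $\gamma_1\le R$.

\point{Decay} Decompose the $\qq$-integral into the shells of section~\ref{sec:scheme} for the zero path, on which $E\asymp\ell^2/(\ell+\gamma_1)$. On the shell $\ell$, the denominator of $h_0$ is comparable to $\ell^4$. So $h_j$ and its rescaled derivatives are $O(\ell^{j-2})$. For any $M$, this shell contributes at most
$$C_M\,\ell^jE\,(1+E|x_0|+\ell|x|)^{-M}$$
to $\phi_j$. Summing over the shells gives
\begin{equation}\label{decay}
|\phi_j(\xx)|\le\frac C{r^{1+j}(1+\gamma_1r)},\qquad r:=1+|x|+\min\big(|x_0|,\sqrt{|x_0|/\gamma_1}\big).
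\end{equation}
The same bound holds with a factor $1-\chi_n$ inserted. The set $\{r\le X\}$ has volume at most $CX^3(1+\gamma_1X)$. Hence \eqref{a2f} converges absolutely.

The lower bound on the denominator, and thus \eqref{decay}, holds locally uniformly for complex $\gamma_1$ near the positive axis. So $a_2$ is real analytic.

\point{Reduction to homogeneous functions} Let $\gamma_1$ be small, and insert \eqref{valleys} into \eqref{a2f}. The terms that contain $\phi_{\rm reg}$ contribute $O(\gamma_1^3)$. The other terms carry the phases $e^{imK\cdot x}$ with $m\in\{2,0,-2,-4\}$. Only for $m=0$ is $mK$ in the dual lattice. The Fourier transform of $\phi$ has small support, so by Poisson summation only that term survives, and its lattice sum equals an integral. A unit cell has area $3\sqrt3/2$, and we obtain
$$\frac{a_2}{\gamma_1^3}=\frac2{3\sqrt3}\int_{\mathbb R^3}d^3\xx\,(z-\bar z)\,\phi^2\bar\phi+O(1).$$

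Consider the term $\phi_{j_1}\phi_{j_2}\bar\phi_{j_3}$, and let $J=j_1+j_2+j_3$. By \eqref{decay}, the region $X\le r\le2X$ contributes $O(X^{1-J}(1+\gamma_1X)^{-2})$. The terms with $J\ge2$ are thus $O(1)$. The term with $J=0$ vanishes, because $\phi_0$ has angular momentum $2$. For $J=1$ we may, at a cost $O(1)$, restrict the integral to
$$1\le\varrho\le\gamma_1^{-1},\qquad\varrho:=\big(\tfrac94x_0^2+|z|^2\big)^{1/2}.$$

For $j=0,1$, let $\Phi_j$ be the function $\phi_j$ at $\gamma_1=0$ and without the cutoff. It is homogeneous of degree $-1-j$. We compare it with $\phi_j$ shell by shell. The shells with $\ell\le\gamma_1$ contribute $O(\gamma_1^{1+j})$ to both. On a shell with $\ell\ge\gamma_1$, setting $\gamma_1=0$ changes $h_j$ and its rescaled derivatives by $O(\gamma_1^2\ell^{j-4})$. Removing the cutoff adds a term that decays rapidly for $\varrho\ge1$. In the region above, therefore,
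$$|\phi_j-\Phi_j|\le C\varrho^{-1-j}\big(\gamma_1\varrho+\varrho^{-1}\big).$$
These errors again contribute $O(1)$, and
\begin{equation}\label{a2hom}
\frac{a_2}{\gamma_1^3}=\frac2{3\sqrt3}\int_{1\le\varrho\le1/\gamma_1}d^3\xx\,(z-\bar z)\big(2|\Phi_0|^2\Phi_1+\Phi_0^2\bar\Phi_1\big)+O(1).
\end{equation}

\point{Evaluation} Under the inverse Fourier transform, $q$ becomes $-2i\partial_{\bar z}$ and $\partial_q$ becomes $-\frac i2\bar z$. In three dimensions $|\qq|^{-4}$ becomes $-|\xx|/8\pi$, up to a constant that is removed by differentiation. With $s=|z|^2$ this gives
$$\Phi_0=z^2u,\qquad u=\frac{\sqrt3}{8\pi}\varrho^{-3},\qquad\Phi_1=-\frac12\big(\bar z\partial_z^2-z\partial_{\bar z}^2\big)\Phi_0 .$$
The last factor in \eqref{a2hom} has components of angular momentum $-1$ and $5$. Only the first, multiplied by $z$, survives the integration over $\arg z$. With primes denoting $\partial_s$, that product is
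$$-\frac s2\big(2|\Phi_0|^2\partial_z^2\Phi_0-\Phi_0^2\partial_z^2\bar\Phi_0\big)=-\frac12\big(4s^3u^3+8s^4u^2u'+s^5u^2u''\big).$$
We have $u'=-\frac32u\varrho^{-2}$ and $u''=\frac{15}4u\varrho^{-4}$. With $y=s/\varrho^2$, the product equals
$$\Big(\frac{\sqrt3}{8\pi}\Big)^3\varrho^{-3}\Big(-2y^3+6y^4-\frac{15}8y^5\Big).$$
The spherical averages of $y^3$, $y^4$ and $y^5$ are $\frac{16}{35}$, $\frac{128}{315}$ and $\frac{256}{693}$. The polynomial in $y$ thus has average $\frac{64}{77}$. The radial measure is $\frac23\cdot4\pi\varrho^2d\varrho$, so
$$\frac{a_2}{\gamma_1^3}=\frac2{3\sqrt3}\cdot\frac{8\pi}3\cdot\frac{3\sqrt3}{512\pi^3}\cdot\frac{64}{77}\log\frac1{\gamma_1}+O(1)=\frac2{231\pi^2}\log\frac1{\gamma_1}+O(1).$$
This is \eqref{a2}. In particular the analytic function $a_2$ does not vanish near $\gamma_1=0$, so it has finitely many zeros in $(0,R]$.

\end{document}
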